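\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\z}{\mathbb Z}
\newcommand{\q}{\mathbb Q}
\newcommand{\re}{\mathbb R}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\mdim}{\operatorname{mdim}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{\bf A short proof of the finite-to-one theorem\\ for mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,\z)$ be a minimal system of mean dimension $d$ and let $k>d$ be an integer.
We give a short elementary proof of Levin's theorem that a generic equivariant map
$X\to([0,1]^k)^\z$ is finite-to-one. The proof bounds the size of the fibers by
$[\frac{k}{k-d}]$ in place of Levin's $[\frac{k}{k-d}]\frac{k}{k-d}$.
\\\\
{\bf Keywords:} Mean Dimension, Finite-to-one Maps, Cubical Shifts
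\\
{\bf Math. Subj. Class.:} 37B05 (54F45)
\end{abstract}

\section{Introduction}

By a theorem of Hurewicz \cite[p.~124]{kuratowski}, a generic map from a $d$-dimensional
compact metric space to $[0,1]^k$, $k>d$, takes no value more than $[\frac{k}{k-d}]$ times.
Levin \cite{levin} proved a counterpart for minimal dynamical systems and mean dimension,
with the bound $[\frac{k}{k-d}]\frac{k}{k-d}$, and suggested that Hurewicz's bound should hold there too.
The purpose of this note is to give a short proof of Levin's theorem in this stronger form.

\begin{theorem}
\label{main}
Suppose that $\z$ acts minimally on a compact metric space $X$, that $\mdim X=d$, and that
$k>d$ is an integer. Then for a generic map $f:X\to[0,1]^k$ no fiber of
$$f^\z:X\to([0,1]^k)^\z,\qquad f^\z(x)=(f(x+z))_{z\in\z},$$
has more than $[\frac{k}{k-d}]$ points.
\end{theorem}

As in \cite{levin}, the action is written additively and $[t]$ is the integer part of $t$.
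Since $\frac{k}{k-d}\geq1$, Theorem \ref{main} contains Levin's theorem.
For $k>2d$ it gives the embedding theorem of Gutman and Tsukamoto \cite{gutman-tsukamoto}
for minimal systems.

Our contribution is the proof, not the bound. Using band-limited functions and Voronoi tilings,
Gutman and Wang \cite{gutman-wang} showed that a map with Hurewicz's bound exists for every system
with the marker property. They report that genericity is obtained in the unpublished manuscript
\cite{gllm}, which we have not seen. When $k$ exceeds twice the dynamical dimension of Meyerovitch
\cite{meyerovitch}, Shi \cite{shi} proved that a generic $f^\z$ is an embedding, by means of
generic convolution operators and Hall's marriage theorem.

The proof consists of two perturbations, each given by an explicit formula.
The first makes many coordinates of $f^\z(x)$ rational.

\begin{theorem}
\label{rational}
Suppose that $\z$ acts minimally on an infinite compact metric space $X$ and that
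$0<c<k-\mdim X$. Then for every map $f:X\to\re^k$ and every $\delta>0$ there are
a map $g=(g_1,\dots,g_k):X\to\re^k$ with $\|g-f\|<\delta$ and an integer $l\geq1$
such that, for every $x\in X$, at least $cl$ of the $kl$ numbers
$$g_j(x+i),\qquad 0\leq i<l,\quad 1\leq j\leq k,$$
are rational.
\end{theorem}

The second perturbation uses the rational coordinates to carry a message.
Let $r=[\frac{k}{k-d}]+1$. By Baire's theorem it is enough to prevent a fiber from meeting
each of $r$ small disjoint closed sets $A_1,\dots,A_r$ {\em fixed in advance}.
Orbits visit small sets rarely. We show that, for this reason, almost every rational coordinate
can be made to record all the visits to $A_1,\dots,A_r$ during the last $l$ steps, however large $l$ is.
Among any $r$ points, two will have a readable record in the same coordinate, and
that coordinate separates them.

This is the main simplification. In \cite{levin} a single perturbation deals with all
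$\epsilon$-separated sets at once, so the towers above different points of a fiber have to be compared.
Here they are never compared. We do not need the covers specially refined near the base of the tower,
or the second counting argument, which is the source of the extra factor in Levin's bound.
The mapping torus and the computation of its mean dimension are also unnecessary: they are replaced by
one periodic function on $\re$. Beyond the definition of mean dimension we use only partitions of unity
and the theorems of Tietze and Baire.

Several ideas are borrowed. Combining the covers of Kolmogorov and Ostrand \cite{kolmogorov,ostrand}
with the level functions of Lindenstrauss \cite{lindenstrauss}, and counting marked coordinates,
both come from \cite{levin}. Theorem \ref{rational} is close in substance to the results of
\cite{meyerovitch} on Kolmogorov--Ostrand covers and on the equality of dynamical and mean dimension.
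Staircase functions with rationally independent coefficients are familiar from proofs of Kolmogorov's
superposition theorem. Applying Baire's theorem to one tuple of small neighborhoods at a time is the usual
route to Jaworski's theorem \cite[Chapter~13]{auslander}. That two given points can be separated at little
cost in entropy or mean dimension is a theme of \cite{lindenstrauss} and \cite{shi-lowering},
and perturbations spread over a long time window appear in \cite{shi}.

Sections \ref{notations} and \ref{mean} fix the notation and recall mean dimension.
Sections \ref{staircases} and \ref{level} construct the staircase functions and the level functions.
Theorem \ref{rational} is proved in Section \ref{proof-rational} and Theorem \ref{main} in
Section \ref{proof-main}.

\section{Notations}
\label{notations}

Throughout, $X$ is a compact metric space with an action of $\z$, and all maps are continuous.
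We write $\|\cdot\|$ for the maximum norm of a vector and for the uniform norm of a map.
A property holds for a generic map if it holds on a dense $G_\delta$ subset of the complete metric space
$C(X,[0,1]^k)$. For a finite cover $\mathcal U$, the largest number of its members with a common point
is denoted by $\ord\mathcal U$.

A {\bf segment} of length $n$ is a sequence $x,x+1,\dots,x+(n-1)$ in $X$.
A subset of $X$ is {\bf $n$-sparse} if every segment of length $n$ has at most one term in it.
An infinite minimal system has no periodic points, so each of its points has an $n$-sparse open
neighborhood for every $n$.

\section{Mean dimension}
\label{mean}

For a finite open cover $\mathcal V$ of $X$ let $D_q(\mathcal V)$ be the minimum of $\ord\mathcal U-1$
over the finite open covers $\mathcal U$ such that $\{U+i:U\in\mathcal U\}$ refines $\mathcal V$
for all $0\leq i<q$. By definition \cite{lindenstrauss-weiss},
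$$\mdim X=\sup_{\mathcal V}\lim_{q\to\infty}\frac{D_q(\mathcal V)}{q}.$$
Let $f=(f_1,\dots,f_k):X\to\re^k$ be a map, $\delta>0$ and $d'>\mdim X$.
Taking $\mathcal V$ of small mesh, we see that for every sufficiently large $q$ there is a finite open
cover $\mathcal U$ of $X$ such that
\begin{equation}
\label{cover}
\ord\mathcal U\leq d'q\quad\text{and}\quad\diam f_j(U+i)<\delta
\end{equation}
for all $U\in\mathcal U$, $0\leq i<q$ and $1\leq j\leq k$.

\section{Staircase functions}
\label{staircases}

Let $S$ be a finite set. Choose disjoint non-empty open intervals $I_s\subset(0,1)$, $s\in S$.
Define $\sigma_s$ on $[0,1]$ to be $0$ to the left of $I_s$, $1$ to the right of $I_s$, and linear
in between, and extend it to $\re$ by $\sigma_s(t+1)=\sigma_s(t)+1$.
We call $(\sigma_s)_{s\in S}$ a {\bf family of staircases}.
Each $\sigma_s$ is continuous and non-decreasing, fixes every integer, and is integer-valued outside
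$I_s+\z$. Hence
\begin{equation}
\label{one}
\text{for every $t\in\re$ there is at most one $s\in S$ with $\sigma_s(t)\notin\z$.}
\end{equation}
The following is the form in which we use the Kolmogorov--Ostrand construction.

\begin{proposition}
\label{rounding}
Let $F=(F_s)_{s\in S}:X\to\re^S$ be a map and $\mathcal U$ a finite open cover of $X$ with
$\diam F_s(U)<\delta$ for all $s\in S$ and $U\in\mathcal U$. Then there is a map $G:X\to\re^S$ with
$\|G-F\|<\delta$ such that each $G(x)$ has fewer than $\ord\mathcal U$ irrational coordinates.
\end{proposition}
{\bf Proof.}
Let $p_1,\dots,p_M$ be a partition of unity subordinate to $\mathcal U=\{U_1,\dots,U_M\}$, and put
$P_0=0$ and $P_a=p_1+\dots+p_a$. Choose $\gamma_{a,s}\in\q$ with $|\gamma_{a,s}-F_s|<\delta$ on $U_a$ and set
$$G_s(x)=\sum_{a=1}^M\gamma_{a,s}\,\big(\sigma_s(P_a(x))-\sigma_s(P_{a-1}(x))\big).$$
The differences in this sum are non-negative and add up to $1$, and the $a$-th one vanishes if
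$x\notin U_a$. So $\|G-F\|<\delta$.
The sequence $0=P_0(x)\leq\dots\leq P_M(x)=1$ has at most $\ord\mathcal U$ jumps, and therefore takes
fewer than $\ord\mathcal U$ distinct non-integer values. By (\ref{one}), there are fewer than
$\ord\mathcal U$ indices $s$ for which some $\sigma_s(P_a(x))$ is not an integer.
For every other $s$ the number $G_s(x)$ is rational.
$\blacksquare$

\section{Level functions}
\label{level}

The next construction is due to Lindenstrauss \cite{lindenstrauss}.

\begin{proposition}
\label{xi}
If $(X,\z)$ is minimal and $W\subset X$ is open and non-empty, then there is a map $\xi:X\to\re$
with $\xi(x)=\xi(x-1)+1$ for all $x\notin W$.
\end{proposition}
{\bf Proof.}
Take a closed set $B\subset W$ with non-empty interior. By minimality and compactness,
$X=B\cup(B+1)\cup\dots\cup(B+R)$ for some $R$. Let $\phi:X\to[0,1]$ be a map equal to $0$ on $B$
and to $1$ outside $W$, and put
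$$\xi(x)=\sum_{n\geq0}\phi(x)\phi(x-1)\cdots\phi(x-n).$$
The terms with $n\geq R$ vanish, so $\xi$ is continuous, and $\xi(x)=\phi(x)(1+\xi(x-1))$.
$\blacksquare$

\section{Proof of Theorem \ref{rational}}
\label{proof-rational}

Fix $c'$ with $c<c'<k-\mdim X$. Take $q\geq3$ so large that
$$c'(q-1)(q-2)\geq c(q^2+1)$$
and that some cover $\mathcal U$ satisfies (\ref{cover}) with $d'=k-c'$.
Apply Proposition \ref{rounding} to $F(x)=(f(x+i))_{0\leq i<q}$. We obtain maps
$G_0,\dots,G_{q-1}:X\to\re^k$ such that, for every $x$, we have $\|G_i(x)-f(x+i)\|<\delta$ and
at least $c'q$ of the $kq$ coordinates of $(G_0(x),\dots,G_{q-1}(x))$ are rational.

We shall place these blocks of length $q$ along the orbits, with average spacing $\tau=q+\frac1q$.
Put $m=q^2+1=q\tau$ and $l=qm$. Let $\beta:\re\to[0,1]$ be a map of period $\tau$ which equals $1$ on
$J=[\frac1{2q},1-\frac1{2q}]$ and $0$ on $[1,\tau]$. For every $t\in\re$:
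\begin{itemize}
\item[(a)] if $\beta(t)\neq0$, then $\beta(t+1)=\dots=\beta(t+q-1)=0$;
\item[(b)] at least $q-1$ of the numbers $\beta(t),\beta(t+1),\dots,\beta(t+m-1)$ equal $1$.
\end{itemize}
For (a), note that $t\in(0,1)$ modulo $\tau$. For (b), note that $q$ and $m$ are coprime.
Hence, modulo $\tau=m/q$, the points $t,t+1,\dots,t+m-1$ are the points
$t,t+\frac1q,\dots,t+\frac{m-1}q$ in some order. These are spaced $\frac1q$ apart around the circle
$\re/\tau\z$, and $J$ has length $\frac{q-1}q$.

Let $W$ be a non-empty $l$-sparse open set, take $\xi$ from Proposition \ref{xi}, and define
$$g(x)=f(x)+\sum_{i=0}^{q-1}\beta(\xi(x)-i)\,\big(G_i(x-i)-f(x)\big).$$
By (a), at most one of the coefficients $\beta(\xi(x)-i)$ is non-zero. So $\|g-f\|<\delta$.

Consider a segment $y,\dots,y+(m-1)$ that misses $W$. Then $\xi(y+u)=\xi(y)+u$ for $0\leq u<m$.
By (b), $\beta(\xi(y)+u)=1$ for at least $q-1$ integers $u$ in this range. By (a), these integers are at
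least $q$ apart, so at least $q-2$ of them satisfy $u+q\leq m$. For each of the latter,
$$g(y+u+i)=G_i(y+u)\qquad\text{for }0\leq i<q.$$
These blocks do not overlap, so $g$ has at least $(q-2)c'q$ rational coordinates along the segment.

Every segment of length $l$ consists of $q$ segments of length $m$, at most one of which meets $W$.
Along it, therefore, $g$ has at least $(q-1)(q-2)c'q\geq cmq=cl$ rational coordinates.
$\blacksquare$

\section{Proof of Theorem \ref{main}}
\label{proof-main}

If $X$ is finite, a generic $f$ is itself injective. So let $X$ be infinite.
Put $r=[\frac{k}{k-d}]+1$. Then $k/r<k-d$, and we can fix $c<k-d$ and an integer $N\geq1$ with
\begin{equation}
\label{constants}
c-\frac{2r}{N}>\frac kr .
\end{equation}

\begin{proposition}
\label{local}
Let $A_1,\dots,A_r$ be disjoint closed subsets of $X$, each contained in an $N$-sparse open set.
Then the maps $f$ such that no fiber of $f^\z$ meets all of $A_1,\dots,A_r$ form an open dense subset of
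$C(X,[0,1]^k)$.
\end{proposition}
{\bf Proof.}
The condition says that the compact sets $f^\z(A_1),\dots,f^\z(A_r)$ have no common point,
and this persists under small perturbations of $f$. It remains to prove density.

Any map $X\to[0,1]^k$ can be approximated by a map into $(0,1)^k$, and hence by a map $g:X\to(0,1)^k$
that satisfies the conclusion of Theorem \ref{rational} for our $c$ and some $l$.
That conclusion passes to multiples of $l$, so we may assume that $N$ divides $l$.

Let $V$ be the union of $r$ open $N$-sparse sets containing $A_1,\dots,A_r$ respectively.
By Tietze's theorem there is a map $h:X\to\re$ with $h=a$ on $A_a$ for $1\leq a\leq r$ and $h=0$ outside $V$.
Take a family of staircases $(\sigma_{n,j})$ indexed by $S=\{0,\dots,l-1\}\times\{1,\dots,k\}$
and a transcendental number $\lambda>0$, and define $\psi=(\psi_1,\dots,\psi_k)$ by
$$\psi_j(x)=g_j(x)+\sum_{n=0}^{l-1}\lambda^{n+1}\,\sigma_{n,j}(h(x-n)).$$
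For small $\lambda$ the map $\psi$ takes values in $[0,1]^k$ and is arbitrarily close to $g$.
We show that no fiber of $\psi^\z$ meets all of $A_1,\dots,A_r$.

Say that a pair $(i,j)\in S$ {\bf marks} a point $x\in X$ if
\begin{itemize}
\item[(i)] $g_j(x+i)\in\q$, and
\item[(ii)] $\sigma_{n,j}(h(x+i-n))\in\z$ for all $0\leq n<l$.
\end{itemize}
Fix $x$. At least $cl$ pairs satisfy (i). Suppose that $(i,j)$ violates (ii) for some $n$, and put $z=i-n$.
Then $|z|<l$ and $\sigma_{n,j}(h(x+z))\notin\z$. In particular $h(x+z)\neq0$, so $x+z\in V$.
By sparseness, this leaves at most $2rl/N$ possible values of $z$.
By (\ref{one}), $z$ determines $(n,j)$, and hence also $(i,j)=(z+n,j)$.
Thus at most $2rl/N$ pairs violate (ii). By (\ref{constants}), every point of $X$ is marked by more than
$kl/r=|S|/r$ pairs.

Now let $x_1\in A_1,\dots,x_r\in A_r$. By the pigeonhole principle, some pair $(i,j)$ marks two of these
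points, say $x_a$ and $x_b$ with $a\neq b$. Then $\psi_j(x_a+i)$ and $\psi_j(x_b+i)$ are the values at
$\lambda$ of two polynomials with rational coefficients. Their coefficients of $\lambda^{i+1}$ are
$$\sigma_{i,j}(h(x_a))=a\qquad\text{and}\qquad\sigma_{i,j}(h(x_b))=b,$$
so the polynomials are different. As $\lambda$ is transcendental, $\psi_j(x_a+i)\neq\psi_j(x_b+i)$.
Hence $\psi^\z(x_a)\neq\psi^\z(x_b)$.
$\blacksquare$
\\\\
{\bf Proof of Theorem \ref{main}.}
Every point has an $N$-sparse open neighborhood. So $X$ has a countable base such that the closure of each
member lies in an $N$-sparse open set. Apply Proposition \ref{local} to each of the countably many
$r$-tuples of disjoint closures of members of this base. By Baire's theorem, a generic $f$ satisfies the
conclusion for all these tuples at once. Any $r$ distinct points lie, respectively, in the $r$ sets of one
such tuple, and therefore do not belong to a single fiber of $f^\z$.
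Thus every fiber has at most $r-1=[\frac{k}{k-d}]$ points.
$\blacksquare$
\\\\
{\bf Remark.}
In Theorems \ref{main} and \ref{rational}, minimality can be replaced by the marker property:
for every $l$ there is an $l$-sparse open set $W$ whose translates cover $X$.
Such a system has no periodic points, and by compactness $W$ contains a closed set $B$ with
$X=B\cup\dots\cup(B+R)$ for some $R$. With this choice of $W$ and $B$ the proofs are unchanged.

\begin{thebibliography}{99}

\bibitem{auslander}
J. Auslander, {\em Minimal Flows and Their Extensions}, North-Holland Mathematics Studies 153,
North-Holland, Amsterdam, 1988.

\bibitem{gllm}
Y. Gutman, M. Levin, C. Liu and T. Meyerovitch, {\em Mean dimension and finite-to-one maps},
unpublished manuscript, 2026 (as cited in \cite{gutman-wang}).

\bibitem{gutman-tsukamoto}
Y. Gutman and M. Tsukamoto, {\em Embedding minimal dynamical systems into Hilbert cubes},
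Invent. Math. 221 (2020), 113--166.

\bibitem{gutman-wang}
Y. Gutman and X. Wang, {\em Finite-to-one maps into band-limited function spaces and cubical shifts
with a Hurewicz bound}, arXiv:2610.29509.

\bibitem{kolmogorov}
A. N. Kolmogorov, {\em On the representation of continuous functions of many variables by superposition
of continuous functions of one variable and addition}, Dokl. Akad. Nauk SSSR 114 (1957), 953--956.

\bibitem{kuratowski}
K. Kuratowski, {\em Topology}, Vol. II, Academic Press, New York, 1968.

\bibitem{levin}
M. Levin, {\em Finite-to-one equivariant maps and mean dimension}, arXiv:2312.04689.

\bibitem{lindenstrauss}
E. Lindenstrauss, {\em Mean dimension, small entropy factors and an embedding theorem},
Publ. Math. Inst. Hautes \'Etudes Sci. 89 (1999), 227--262.

\bibitem{lindenstrauss-weiss}
E. Lindenstrauss and B. Weiss, {\em Mean topological dimension}, Israel J. Math. 115 (2000), 1--24.

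\bibitem{meyerovitch}
T. Meyerovitch, {\em A new notion of dimension for dynamical systems and shift embeddability},
arXiv:2601.13161.

\bibitem{ostrand}
P. A. Ostrand, {\em Dimension of metric spaces and Hilbert's problem 13},
Bull. Amer. Math. Soc. 71 (1965), 619--622.

\bibitem{shi-lowering}
R. Shi, {\em Lowering mean topological dimension}, arXiv:2411.10749.

\bibitem{shi}
R. Shi, {\em A sharp embedding theorem for topological dynamical systems}, arXiv:2609.05664.

\end{thebibliography}

\end{document}
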